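# Short proofs for rank-based estimation of nonparanormal graphical models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xue and Zou (2012) showed that the graphical lasso, the neighborhood Dantzig selector and CLIME keep their Gaussian guarantees under the nonparanormal model when they are computed from ranks. They also showed that adaptive versions of the last two recover the graph without an irrepresentable condition. We give short, self-contained proofs of their five theorems, under the same or weaker conditions. For the graphical lasso, one exact matrix identity and the intermediate value theorem replace the series expansion and Brouwer's theorem. For the two adaptive estimators, one substitution replaces linear programming duality. One side assertion of the original, that the adaptive Dantzig solution is unique, is false as stated. We give a counterexample, prove that every solution has the correct signs, and characterize uniqueness exactly.

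## 1. Introduction

The zeros of a Gaussian precision matrix describe conditional independence, and many estimators have been designed to find them in high dimensions. Meinshausen and Bühlmann (2006) regressed each variable on the others by the lasso, and Yuan (2010) did so by the Dantzig selector [Candès and Tao (2007)]. The graphical lasso penalizes the likelihood [Yuan and Lin (2007), Friedman, Hastie and Tibshirani (2008)]. Cai, Liu and Luo (2011) introduced the linear program CLIME. Liu, Lafferty and Wasserman (2009) carried the graphical interpretation over to the following larger model.

*The nonparanormal model.* There are unknown increasing functions $f_1,\dots,f_p$ such that $(f_1(X_1),\dots,f_p(X_p))\sim N_p(0,\Sigma)$, where $\Sigma$ is a positive definite correlation matrix.

The target is $\Theta^*=\Sigma^{-1}$. Xue and Zou (2012), hereafter XZ, and independently Liu et al. (2012), estimated $\Sigma$ by rank correlations and passed the estimate to the procedures above. Two parts of the resulting theory have long proofs.

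The first is the theorem on the graphical lasso. Both papers refer to Ravikumar et al. (2011), who expand a matrix inverse in a series, bound the remainder, and locate the solution by Brouwer's fixed point theorem. We instead use an exact identity to show that an error of at most $\delta$ is in fact smaller than $\delta$. If the noise and the penalty are turned on gradually, the error can therefore never reach $\delta$.

The second is the sign consistency of the adaptive estimators. XZ derive the dual program, construct a primal–dual pair, bound the perturbation of two matrix expressions involving inverses, and verify four optimality conditions. A separate proof treats CLIME. We observe that any feasible vector can be moved onto the true support by a substitution that preserves feasibility and lowers the objective. One lemma then covers both estimators.

We prove every assertion of Lemma 1 and Theorems 1–5 of XZ except the word "unique" in their Theorem 3, which Proposition 1 disproves. Section 2 defines the estimators, and Section 3 states the results with the numbering of XZ. Section 4 contains closing comments. All proofs are in the Appendix.

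Several ingredients come from earlier work.

- Restricting the graphical lasso to the true support is taken from Ravikumar et al. (2011). The closest later work we know is Graczyk et al. (2025). They repair a step in that proof and weaken its conditions through a sharper control of the remainder, still using a fixed point argument. The continuity method that we use instead is a standard device in analysis.
- The adaptive Dantzig selector is due to Dicker and Lin (2009), following Zou (2006). Our substitution is a weighted relative of the exact recovery argument of Tropp (2004) for basis pursuit, and of the reduced cost test in the simplex method.
- Our proofs of Lemma 1 and Theorem 2 streamline known arguments. XZ and Singh and Póczos (2017) also apply bounded differences to Spearman's correlation. The cone inequality is that of Candès and Tao (2007) and Bickel, Ritov and Tsybakov (2009). The proof of Theorem 4 is that of Cai, Liu and Luo (2011).

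## 2. Methodology

For a matrix, $\|\cdot\|_{\max}$, $\|\cdot\|_{\ell_\infty}$ and $\|\cdot\|_{\ell_1}$ denote the largest absolute entry, absolute row sum and absolute column sum. The norm of an empty array is zero. Absolute values, signs, inequalities and the product $\circ$ act entrywise. For a vector, the subscript $(k)$ deletes entry $k$. For a matrix, it deletes row and column $k$.

We observe $n\ge2$ independent copies of $(X_1,\dots,X_p)$. Let $\hat r_{ij}$ be Spearman's rank correlation between variables $i$ and $j$, and put
$$R=\bigl(2\sin(\pi\hat r_{ij}/6)\bigr)_{i,j},\qquad E=R-\Sigma .$$
The matrix $E$ is symmetric with zero diagonal. Let $r_{(k)}$ be the $k$th column of $R$ without its $k$th entry.

- *The rank-based graphical lasso* $\hat\Theta_g$ minimizes
$$-\log\det\Theta+\operatorname{tr}(R\Theta)+\lambda\sum_{i\ne j}|\theta_{ij}|\qquad\text{over }\Theta\succ0 .$$

The other estimators are instances of one program with positive weights $w$ and $\lambda>0$:
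$$\text{minimize }\|w\circ x\|_1\quad\text{subject to}\quad|Qx-y|\le\lambda w. \tag{1}$$

- *The rank-based neighborhood Dantzig selector* $\hat\beta_k$ solves (1) with $Q=R_{(k)}$, $y=r_{(k)}$ and unit weights. Let $\hat\gamma_k\in\mathbb R^p$ have $k$th entry $1$ and remaining entries $-\hat\beta_k$. The matrix $\hat\Theta_{nd}$ has columns $\hat\gamma_k/(\hat\gamma_k^TR\hat\gamma_k)$, and $\breve\Theta_{nd}$ is a symmetric matrix nearest to it in $\|\cdot\|_{\ell_1}$.
- *The rank-based CLIME* $\hat\Theta_c$ has a $k$th column that solves (1) with $Q=R$, $y=e_k$ and unit weights.
- *The adaptive versions* first compute a unit-weight solution $\hat x$, with $\lambda=\lambda_d$ for the Dantzig selector and $\lambda=\lambda_c$ for CLIME. They then solve (1) with $w_j=(|\hat x_j|+1/n)^{-1}$ and $\lambda=\lambda_{ad}$ or $\lambda=\lambda_{ac}$, respectively.

When a program has several solutions, our results hold for every choice among them.

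## 3. Theoretical properties

Let $A_k=\{j\ne k:\theta^*_{jk}\ne0\}$ and $d=\max_k|A_k|$. As is implicit in XZ, we take $d\ge1$. Let $\psi_{\min}$ be the smallest absolute value of a nonzero off-diagonal entry of $\Theta^*$, and set
$$b=\min_k\theta^*_{kk},\qquad B=\lambda_{\max}(\Theta^*),\qquad M=\|\Theta^*\|_{\ell_1}.$$

**Lemma 1.** *Let $c_0=1/100$. For every $\varepsilon>0$,*
$$\Pr(|E_{ij}|>\varepsilon)\le2e^{-c_0n\varepsilon^2},\qquad\Pr(\|E\|_{\max}>\varepsilon)\le p^2e^{-c_0n\varepsilon^2}.$$

No lower bound on $n\varepsilon$ is needed, so the conditions of the type $n\lambda\ge12\pi$ in XZ can be dropped. Each theorem below is a deterministic statement on an event
$$\Omega(\varepsilon)=\{\|E\|_{\max}\le\varepsilon\}.$$

### 3.1. Rank-based graphical lasso

Let $S$ be the support of $\Theta^*$, diagonal included, and put
$$\Gamma=\Sigma\otimes\Sigma,\qquad K_\Sigma=\|\Sigma\|_{\ell_\infty},\qquad K_\Gamma=\|(\Gamma_{SS})^{-1}\|_{\ell_\infty}.$$
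These are the definitions of Ravikumar et al. (2011), whose proof XZ invoke. We read XZ's $\mathcal A$, $K_{\Sigma^*}$ and $K_{H^*}$ in this theorem accordingly.

**Theorem 1.** *Suppose that $\|\Gamma_{S^cS}(\Gamma_{SS})^{-1}\|_{\ell_\infty}\le1-\kappa$ with $0<\kappa<1$, and that*
$$\lambda\le\frac1{6(1+\kappa/4)K_\Sigma K_\Gamma\,(4/\kappa)\,d}. \tag{2}$$
*The following hold on $\Omega(\kappa\lambda/4)$, and so with probability at least $1-p^2\exp(-\kappa^2c_0n\lambda^2/16)$.*

(a) *The estimator $\hat\Theta_g$ exists, is unique, vanishes outside $S$, and satisfies*
$$\|\hat\Theta_g-\Theta^*\|_{\max}\le2K_\Gamma(1+\kappa/4)\lambda .$$

(b) *If also $2K_\Gamma(1+\kappa/4)\lambda<\psi_{\min}$, then $\operatorname{sign}\hat\Theta_g=\operatorname{sign}\Theta^*$.*

XZ have $\max\{1,(1+4/\kappa)K_\Sigma^2K_\Gamma\}$ in place of $4/\kappa$ in (2). Their condition implies ours, because
$$K_\Sigma^2K_\Gamma\ge\|\Gamma_{SS}\|_{\ell_\infty}\|(\Gamma_{SS})^{-1}\|_{\ell_\infty}\ge1 .$$

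### 3.2. Rank-based neighborhood Dantzig selector

**Theorem 2.** *Let $\lambda\le b/(10BM)$. On $\Omega(b\lambda/M)$, and so with probability at least $1-p^2\exp(-c_0nb^2\lambda^2/M^2)$,*
$$\|\breve\Theta_{nd}-\Theta^*\|_{\ell_1}\le2\|\hat\Theta_{nd}-\Theta^*\|_{\ell_1}\le36(BM/b)^2\,d\lambda .$$

The explicit bound on $\lambda$ replaces the assumption $d\lambda=o(1)$, which XZ use to make $d\lambda$ small in terms of $b$, $B$ and $M$.

Both adaptive estimators are handled by the next lemma.

**Lemma 2.** *Let $V$ be positive definite, and let $Q$ be symmetric with the same diagonal and $\|Q-V\|_{\max}\le\lambda$. Let $x^*$ have support $A$ of size $m\ge1$, with $|x_j^*|\ge\psi>0$ on $A$. Put*
$$G=\|V_{AA}^{-1}\|_{\ell_\infty},\qquad H=\|V_{A^cA}V_{AA}^{-1}\|_{\ell_\infty},\qquad\rho=\|Qx^*-y\|_\infty .$$
*Suppose that $w\le a$ on $A$ and $w\ge1/\eta>0$ on $A^c$, where*
$$\begin{aligned}
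&\text{(i)}\ \ (m-1)\lambda G\le1/8, &&\text{(ii)}\ \ G(\lambda a+\rho)\le\psi/2,\\
&\text{(iii)}\ \ \eta H\psi\le G\lambda, &&\text{(iv)}\ \ \eta(4m\psi+7\rho/\lambda)<3 .
\end{aligned}$$
*Then $Q_{AA}$ is invertible, (1) has a solution, and every solution $x$ satisfies $\operatorname{sign}x=\operatorname{sign}x^*$. The solution is unique if and only if no entry of*
$$\alpha=Q_{AA}^{-1}(w_A\circ\operatorname{sign}x_A^*) \tag{3}$$
*is zero.*

Let $\beta_k^*=(-\theta^*_{jk}/\theta^*_{kk})_{j\ne k}$ be the vector of population regression coefficients. Its support is $A_k$, on which it equals $\Sigma_{A_kA_k}^{-1}\Sigma_{A_kk}$, the expression used in the proof of XZ. Define
$$\psi_k=\min_{j\in A_k}|(\beta^*_k)_j|,\qquad G_k=\|\Sigma_{A_kA_k}^{-1}\|_{\ell_\infty},\qquad H_k=\|\Sigma_{A_k^cA_k}\Sigma_{A_kA_k}^{-1}\|_{\ell_\infty},$$
where $A_k^c$ excludes $k$. Fix any $C_0\ge8B$. The value $C_0=4B^2(2+b/M)$ of XZ qualifies, since $B\ge1$.

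**Theorem 3.** *Put $\eta=C_0d\lambda_d+1/n$. Suppose that for every $k$ with $A_k\neq\emptyset$,*
$$C_0d\lambda_d\le\frac{\psi_k}2,\qquad\eta\le\frac1{4d(\psi_k+2G_k)},$$
$$\frac{\eta H_k\psi_k}{G_k}\le\lambda_{ad}\le\frac{\psi_k^2}{8G_k},\qquad d\lambda_{ad}\le\frac{\psi_k}{8G_k(\psi_k+G_k)}.$$
*Let $\varepsilon=\min\{\lambda_{ad},b\lambda_d/M\}$. On $\Omega(\varepsilon)$, and so with probability at least $1-p^2e^{-c_0n\varepsilon^2}$, the following holds for all $k$. The adaptive Dantzig selector has a solution, and every solution has the sign vector of $\beta_k^*$. The solution is unique exactly when the corresponding vector (3) has no zero entry.*

These hypotheses are a subset of those of XZ, rearranged. XZ also assert uniqueness unconditionally. Their dual vector is $-\alpha$, and they infer from $\alpha\ne0$ that all constraints indexed by $A_k$ are active. That inference needs every entry of $\alpha$ to be nonzero, and the gap cannot be closed.

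**Proposition 1.** *There is a sequence of models with $p=3$ and nonrandom tuning parameters $\lambda_d=\lambda_{ad}\sim3n^{-1/4}$ with the following property. For large $n$, all hypotheses of Theorem 3 of XZ hold, yet the adaptive Dantzig selector has infinitely many solutions with probability at least $n^{-9}/2$.*

The statement in XZ would bound this probability by $9e^{-c\sqrt n}$ for some $c>0$, whatever the value of their constant $c_0$.

### 3.3. Rank-based CLIME

**Theorem 4.** *On $\Omega(\lambda/M)$, and so with probability at least $1-p^2\exp(-c_0n\lambda^2/M^2)$, we have $\|\hat\Theta_c-\Theta^*\|_{\max}\le2M\lambda$.*

Define $\tilde G_k$ and $\tilde H_k$ like $G_k$ and $H_k$, with $A_k\cup\{k\}$ in place of $A_k$.

**Theorem 5.** *Put $\eta=2M\lambda_c+1/n$. Suppose that for every $k$,*
$$2M\lambda_c\le\frac{\psi_{\min}}2,\qquad\eta\le\frac1{2d(\psi_{\min}+2\tilde G_k)},$$
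$$\frac{\eta\tilde H_k\psi_{\min}}{\tilde G_k}\le\lambda_{ac}\le\frac{\psi_{\min}^2}{8\tilde G_k},\qquad d\lambda_{ac}\le\frac{\psi_{\min}}{4\tilde G_k(\psi_{\min}+\tilde G_k)}.$$
*Let $\varepsilon=\min\{\lambda_{ac},\lambda_c/M\}$. On $\Omega(\varepsilon)$, and so with probability at least $1-p^2e^{-c_0n\varepsilon^2}$, the adaptive CLIME has a solution, and every solution has the sign pattern of $\Theta^*$.*

Again the hypotheses follow directly from those of XZ. Substituting a value of $\lambda$ in Theorems 1, 2 and 4 gives the rates known for Gaussian data.

**Corollary 1.** *Let $p\to\infty$ and $n\gg d^2\log p$. Hold the constants of the relevant theorem fixed, and for $\hat\Theta_g$ assume the condition on $\Gamma$ in Theorem 1. Take $\lambda=L\sqrt{\log p/n}$ with $L$ a large enough constant. Then $\hat\Theta_g$ and $\hat\Theta_c$ have error $O_P(\sqrt{\log p/n})$ in $\|\cdot\|_{\max}$, while $\hat\Theta_{nd}$ and $\breve\Theta_{nd}$ have error $O_P(d\sqrt{\log p/n})$ in $\|\cdot\|_{\ell_1}$.*

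## 4. Discussion

Ranks enter the five theorems only through Lemma 1. Their deterministic parts hold for any symmetric estimate of $\Sigma$ with unit diagonal, positive semidefinite or not, including the estimate based on Kendall's tau.

Proposition 1 is an instance of the parallelism studied by Dicker and Lin (2013), who showed that it has probability zero for continuously distributed designs. Rank correlations are discrete, so their result does not apply here. Graph recovery is unaffected, because all solutions have the same signs.

If a unique solution is wanted, one may replace the offsets $1/n$ in the weights by independent uniform variables on $(0,1/n)$. The bounds on the weights used below remain valid. Each equation $\alpha_j=0$ confines $w_A$ to a hyperplane, so it then has probability zero.

## Appendix: Technical proofs

We use two classical results from probability.

- *McDiarmid's inequality* [McDiarmid (1989)]. If a function $F$ of $n$ independent variables changes by at most $c$ when one variable is changed, then $\Pr(|F-\mathbb EF|>t)\le2\exp(-2t^2/(nc^2))$.
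- *Sheppard's formula* [see Kruskal (1958)]. For a centered normal pair $(Y,Y')$ with correlation $\sigma$, $\mathbb E(\operatorname{sign}Y\operatorname{sign}Y')=(2/\pi)\arcsin\sigma$.

The inverse of a correlation matrix has diagonal entries at least $1$. Hence $b$, $B$, $M$, $G_k$ and $\tilde G_k$ are all at least $1$.

**Proof of Lemma 1.** Fix $i\ne j$ and write $\sigma=\Sigma_{ij}$. The ranks are those of the latent normal observations $z_1,\dots,z_n$. Ties have probability zero, and we break them by index. Let $\xi_l=2\operatorname{rank}(z_{li})-n-1$ and $\zeta_l=2\operatorname{rank}(z_{lj})-n-1$, so that
$$\hat r_{ij}=\frac3{n(n^2-1)}\sum_l\xi_l\zeta_l .$$

Moving $z_{li}$ past one other value $z_{mi}$ changes the sum by $\pm2(\zeta_l-\zeta_m)$. An arbitrary move of $z_{li}$ therefore changes it by at most $2\sum_m|\zeta_l-\zeta_m|\le2n(n-1)$. The same holds for $z_{lj}$. So replacing one observation changes $\hat r_{ij}$ by at most $12/n$.

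Almost surely $\xi_l=\sum_m\operatorname{sign}(z_{li}-z_{mi})$, and likewise for $\zeta_l$. Thus $\xi_l\zeta_l$ is a sum of products of signs, of which $n-1$ come from pairs with correlation $\sigma$ and $(n-1)(n-2)$ from pairs with correlation $\sigma/2$. Sheppard's formula gives the classical mean [Moran (1948)]
$$\mathbb E\hat r_{ij}=\frac{(n-2)\mu+3\tau}{n+1},\qquad\mu=\frac6\pi\arcsin\frac\sigma2,\qquad\tau=\frac2\pi\arcsin\sigma .$$
Since $\mu$ and $\tau$ lie in $[-1,1]$ and have the same sign, $|\mathbb E\hat r_{ij}-\mu|\le3/n$.

The first bound of the lemma is trivial unless $\varepsilon<2$ and $n\varepsilon^2>100\log2$, and these imply $n\varepsilon>34$. Since $|E_{ij}|\le(\pi/3)|\hat r_{ij}-\mu|$, the event $|E_{ij}|>\varepsilon$ then forces
$$|\hat r_{ij}-\mathbb E\hat r_{ij}|>(3/\pi-3/34)\varepsilon>0.86\,\varepsilon .$$
By McDiarmid's inequality this has probability at most $2\exp(-0.86^2n\varepsilon^2/72)\le2e^{-n\varepsilon^2/100}$. A union bound over $i<j$ gives the second bound. ∎

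**Proof of Theorem 1.** Put $a=(1+\kappa/4)\lambda$ and $\delta=2K_\Gamma a$. By (2) and $d+1\le2d$,
$$(d+1)K_\Sigma\delta\le\kappa/6. \tag{4}$$

*A path of minimizers.* For $0\le t\le1$ let
$$L_t(\Theta)=-\log\det\Theta+\operatorname{tr}(\Sigma\Theta)+t\Bigl\{\operatorname{tr}(E\Theta)+\lambda\sum_{i\ne j}|\theta_{ij}|\Bigr\}.$$
Then $L_1$ is the graphical lasso objective. The term in braces is convex, and it is nonnegative because $E$ has zero diagonal and $\|E\|_{\max}\le\lambda$. The function $L_0$ is strictly convex, with compact sublevel sets in the positive definite cone.

Hence $L_t$ has a unique minimizer $\Theta_t$ among positive definite matrices supported on $S$, and $\Theta_0=\Theta^*$. All $\Theta_t$ lie in the compact set $\{L_0\le L_1(\Theta^*)\}$, and any limit point of $\Theta_s$ as $s\to t$ solves the problem at $t$. So $t\mapsto\Theta_t$ is continuous.

*An error bound that improves itself.* Fix $t$ and write
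$$\Delta=\Theta_t-\Theta^*,\qquad U=\Theta_t^{-1}-\Sigma,\qquad u=\|U\|_{\max}.$$
Suppose that $\|\Delta\|_{\max}\le\delta$. Stationarity gives $U=t(E+\lambda Z)$ on $S$, where $Z$ is a subgradient of $\sum_{i\ne j}|\theta_{ij}|$ at $\Theta_t$. Thus $\|U_S\|_{\max}\le a$. From $\Sigma\Delta\Theta_t^{-1}=-U$ we get the exact identity
$$\Sigma\Delta\Sigma=-U-\Sigma\Delta U. \tag{5}$$
Each row of $\Delta$ has at most $d+1$ nonzero entries, so (4) gives $\|\Sigma\Delta U\|_{\max}\le\kappa u/6$.

The left side of (5) equals $\Gamma_{SS}\Delta_S$ on $S$ and $\Gamma_{S^cS}\Delta_S$ on $S^c$. On $S$ it is bounded by $a+\kappa u/6$. The definition of $K_\Gamma$ and the hypothesis on $\Gamma$ therefore give
$$\|\Delta\|_{\max}\le K_\Gamma\Bigl(a+\frac{\kappa u}6\Bigr),$$
$$\|U_{S^c}\|_{\max}\le(1-\kappa)\Bigl(a+\frac{\kappa u}6\Bigr)+\frac{\kappa u}6\le(1-\kappa)a+\frac{\kappa u}3 .$$
If $u>a$, every entry of $U$ would be smaller than $u$ in absolute value, which is absurd. So $u\le a$, and
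$$\|\Delta\|_{\max}\le\tfrac76K_\Gamma a<\delta,\qquad\|U_{S^c}\|_{\max}\le(1-2\kappa/3)a<(1-\kappa/4)\lambda. \tag{6}$$

*Conclusion.* The continuous function $t\mapsto\|\Theta_t-\Theta^*\|_{\max}$ starts at $0$, and by (6) it never equals $\delta$. Hence (6) holds at $t=1$. On $S^c$ we then have $|\Theta_1^{-1}-R|=|U-E|<\lambda$, so $\Theta_1$ satisfies the stationarity conditions of $L_1$ there as well. By strict convexity, $\Theta_1$ is the unique unrestricted minimizer. This proves (a), and (b) follows from (a). ∎

**Proof of Theorem 2.** Fix $k$, let $\theta_k^*$ be the $k$th column of $\Theta^*$, and put $\gamma^*=\theta_k^*/\theta_{kk}^*$. Then $\Sigma\gamma^*=e_k/\theta^*_{kk}$ and $\|\gamma^*\|_1\le M/b$.

The vector $\hat\gamma=\hat\gamma_k$ minimizes $\|\gamma\|_1$ among vectors with $k$th entry $1$ and $\|(R\gamma)_{(k)}\|_\infty\le\lambda$. On $\Omega(b\lambda/M)$ the vector $\gamma^*$ is feasible, so $\|\hat\gamma\|_1\le\|\gamma^*\|_1\le M/b$. Consequently $h=\hat\gamma-\gamma^*$ satisfies
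$$h_k=0,\qquad\|h\|_1\le2\|h_{A_k}\|_1,\qquad\|(\Sigma h)_{(k)}\|_\infty=\|(R\hat\gamma-E\hat\gamma)_{(k)}\|_\infty\le2\lambda .$$
It follows that $\|h\|_1^2\le4d\|h\|_2^2\le4dB\,h^T\Sigma h\le8Bd\lambda\|h\|_1$, that is,
$$\|\hat\beta_k-\beta_k^*\|_1=\|h\|_1\le8Bd\lambda. \tag{7}$$
We have not yet used the upper bound on $\lambda$.

Since $h^T\Sigma\gamma^*=0$, the number $v=\hat\gamma^TR\hat\gamma$ satisfies
$$|v-1/\theta^*_{kk}|=|h^T\Sigma h+\hat\gamma^TE\hat\gamma|\le2\lambda\|h\|_1+\frac{M\lambda}b\le\frac{5M\lambda}b\le\frac1{2B}.$$
As $\theta^*_{kk}\le B$, we get $v\ge1/(2B)$ and $|1/v-\theta^*_{kk}|\le10B^2M\lambda/b$. Therefore
$$\|\hat\gamma/v-\theta_k^*\|_1\le\theta^*_{kk}\|h\|_1+|1/v-\theta^*_{kk}|\,\|\hat\gamma\|_1\le18(BM/b)^2d\lambda .$$
Finally $\|\breve\Theta_{nd}-\hat\Theta_{nd}\|_{\ell_1}\le\|\Theta^*-\hat\Theta_{nd}\|_{\ell_1}$ because $\Theta^*$ is symmetric. The triangle inequality finishes the proof. ∎

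**Proof of Lemma 2.** *One estimate.* Let $u$ be supported on $A$ with $\|(Qu)_A\|_\infty\le\lambda a+\rho$, and put $t=\|(Vu)_A\|_\infty$. Then $\|u\|_\infty\le Gt$. Since $Q-V$ has zero diagonal, (i) and (ii) give
$$t\le\lambda a+\rho+(m-1)\lambda Gt\le\frac\psi{2G}+\frac t8 .$$
So $t\le4\psi/(7G)$. With (iii) and (iv), this yields
$$\|u\|_\infty\le\frac{4\psi}7,\qquad\|(Qu)_{A^c}\|_\infty\le Ht+m\lambda\|u\|_\infty\le\frac{4\lambda}{7\eta}+\frac{4m\lambda\psi}7<\frac\lambda\eta-\rho. \tag{8}$$

In particular the kernel of $Q_{AA}$ is bounded, so $Q_{AA}$ is invertible. We may thus apply (8) with $(Qu)_A=\lambda w_A\circ s$ for each sign vector $s$, which gives
$$|Q_{A^cA}Q_{AA}^{-1}|\,w_A<w_{A^c}. \tag{9}$$

Let $F$ be the set of vectors that are supported on $A$ and satisfy the constraints of (1) indexed by $A$. For $x\in F$, apply (8) to $u=x-x^*$. The first bound shows that $\operatorname{sign}x=\operatorname{sign}x^*$. The second shows that $x$ satisfies all the remaining constraints.

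*The substitution.* Given any feasible $x$, define
$$x'_A=x_A+Q_{AA}^{-1}Q_{AA^c}x_{A^c},\qquad x'_{A^c}=0 .$$
Then $(Qx')_A=(Qx)_A$, so $x'$ lies in $F$ and is feasible. If $x_{A^c}\ne0$, then (9) and the symmetry of $Q$ give
$$\|w\circ x'\|_1\le w_A^T|x_A|+|x_{A^c}|^T\,|Q_{A^cA}Q_{AA}^{-1}|\,w_A<\|w\circ x\|_1 .$$
So the solutions of (1) are exactly the minimizers over $F$, and they all have the signs of $x^*$.

*The solution set.* The points of $F$ are given by $x_A=Q_{AA}^{-1}(y_A+z)$ with $|z|\le\lambda w_A$. Their signs are fixed, so the objective on $F$ equals $\alpha^T(y_A+z)$. It is minimized exactly when
$$z_j=-\lambda w_j\operatorname{sign}\alpha_j\quad\text{for all }j\text{ with }\alpha_j\ne0, \tag{10}$$
while each other $z_j$ ranges freely over its interval. ∎

**Proof of Theorem 3.** If $A_k=\emptyset$, then $\|r_{(k)}\|_\infty\le\varepsilon$. Zero is then feasible at both stages and is the only solution.

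Otherwise apply Lemma 2 with $V=\Sigma_{(k)}$, $x^*=\beta_k^*$, $\lambda=\lambda_{ad}$ and $(\psi,G,H)=(\psi_k,G_k,H_k)$. By (7), the first-stage error is at most $C_0d\lambda_d\le\psi/2$ in each entry. So $w\le a=2/\psi$ on $A_k$ and $w\ge1/\eta$ elsewhere. Since $\|\beta_k^*\|_\infty\le G$,
$$\rho\le\lambda(1+\|\beta_k^*\|_1)\le2dG\lambda .$$
The last hypothesis gives $d\lambda G\le1/8$, hence (i). It also gives $G\rho\le2dG^2\lambda\le\psi/4$. Together with $G\lambda a\le\psi/4$, this is (ii). Condition (iii) is assumed. For (iv),
$$\eta(4m\psi+7\rho/\lambda)\le7d\eta(\psi+2G)\le7/4 .\qquad∎$$

**Proof of Proposition 1.** Take
$$\Sigma_{12}=\tfrac12,\qquad\Sigma_{13}=\tfrac58+\tfrac12n^{-1/4},\qquad\Sigma_{23}=\tfrac12+n^{-1/4},$$
so that $\beta_3^*=(\tfrac12,\tfrac14+n^{-1/4})^T$. The limit of $\Sigma$ is positive definite, and its inverse has no zero entry. For large $n$ the graph is therefore complete and every $H_k$ is zero. The other model constants have positive finite limits. So the hypotheses of XZ hold eventually whenever $\lambda_d=\lambda_{ad}\sim3n^{-1/4}$.

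Each $\hat r_{ij}$ is determined by a sum of products of ranks, an integer in $[1,n^3]$. So $R$ takes at most $n^9$ values. By Lemma 1, for large $n$ there is a nonrandom matrix $R^0$ with
$$\|R^0-\Sigma\|_{\max}\le n^{-1/3},\qquad\Pr(R=R^0)\ge n^{-9}/2 .$$
Put $q=R^0_{12}$ and $\bar\beta=(R^0_{(3)})^{-1}r^0_{(3)}=\beta_3^*+O(n^{-1/3})$, and choose
$$\lambda_d=\lambda_{ad}=(1+q)\Bigl(\frac{\bar\beta_2-q\bar\beta_1}{1-q}+\frac1n\Bigr)\sim3n^{-1/4}.$$

On $\{R=R^0\}$, for $k=3$ and large $n$, Lemma 2 applies at both stages. With unit weights, $\alpha=(1,1)^T/(1+q)$. By (10) the first-stage solution is
$$\hat x=\bar\beta-\frac{\lambda_d}{1+q}(1,1)^T>0 .$$
Our choice of $\lambda_d$ makes $\hat x_2+1/n=q(\hat x_1+1/n)$, that is, $w_1=qw_2$. At the second stage $\alpha_1=(w_1-qw_2)/(1-q^2)=0$, so there are infinitely many solutions. ∎

**Proof of Theorem 4.** On $\Omega(\lambda/M)$ the column $\theta_k^*$ is feasible, so the $k$th column $\hat\theta_k$ of $\hat\Theta_c$ has $\|\hat\theta_k\|_1\le M$. Hence
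$$\|\hat\theta_k-\theta_k^*\|_\infty=\|\Theta^*(R\hat\theta_k-e_k-E\hat\theta_k)\|_\infty\le2M\lambda .\qquad∎$$

**Proof of Theorem 5.** Apply Lemma 2 with $V=\Sigma$, $x^*=\theta_k^*$, $A=A_k\cup\{k\}$, $\lambda=\lambda_{ac}$, $(G,H)=(\tilde G_k,\tilde H_k)$ and $\psi=\min\{\psi_{\min},1\}$. By Theorem 4 the first-stage error is at most $2M\lambda_c$, so $w\ge1/\eta$ on $A^c$.

The vector $x_A^*$ is a column of $\Sigma_{AA}^{-1}$. This fact, the event $\Omega(\varepsilon)$ and the bound on $\eta$ give
$$m\psi\le\|x^*\|_1\le G,\qquad\rho\le\min\{\lambda G,\lambda_c\},\qquad\eta G\le1/4 .$$
So the left side of (iv) is at most $11/4$. Condition (iii) holds because $\psi\le\psi_{\min}$. Condition (i) is trivial if $m=1$. If $m>1$, then $\psi_{\min}\le\|x^*\|_1\le G$, and the last hypothesis gives $d\lambda G\le1/8$. It remains to check (ii).

- If $\psi_{\min}\le1$, the first-stage error is at most $\psi/2$, and we take $a=2/\psi$. Then $G\lambda a\le\psi/4$ and $G\rho\le\lambda G^2\le\psi/4$.
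- If $\psi_{\min}>1$, then $\psi=1$ and the first-stage error is at most $\eta\le1/4$, so we take $a=4/3$. The last hypothesis gives $G\lambda\le1/4$, and $G\rho\le G\lambda_c\le G\eta/2\le1/8$. Thus $G(\lambda a+\rho)\le1/3+1/8<1/2$. ∎

## References

Bickel, P. J., Ritov, Y. and Tsybakov, A. B. (2009). Simultaneous analysis of lasso and Dantzig selector. *Ann. Statist.* **37** 1705–1732.

Cai, T., Liu, W. and Luo, X. (2011). A constrained $\ell_1$ minimization approach to sparse precision matrix estimation. *J. Amer. Statist. Assoc.* **106** 594–607.

Candès, E. and Tao, T. (2007). The Dantzig selector: Statistical estimation when $p$ is much larger than $n$. *Ann. Statist.* **35** 2313–2351.

Dicker, L. and Lin, X. (2009). Variable selection using the Dantzig selector: Asymptotic theory and extensions. Unpublished manuscript, as cited by Xue and Zou (2012).

Dicker, L. and Lin, X. (2013). Parallelism, uniqueness, and large-sample asymptotics for the Dantzig selector. *Canad. J. Statist.* **41** 23–35.

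Friedman, J., Hastie, T. and Tibshirani, R. (2008). Sparse inverse covariance estimation with the graphical lasso. *Biostatistics* **9** 432–441.

Graczyk, P., Kołodziejek, B., Nakashima, H. and Wilczyński, M. (2025). From graphical lasso to atomic norms: High-dimensional pattern recovery. arXiv:2506.13353.

Kruskal, W. H. (1958). Ordinal measures of association. *J. Amer. Statist. Assoc.* **53** 814–861.

Liu, H., Han, F., Yuan, M., Lafferty, J. and Wasserman, L. (2012). High-dimensional semiparametric Gaussian copula graphical models. *Ann. Statist.* **40** 2293–2326.

Liu, H., Lafferty, J. and Wasserman, L. (2009). The nonparanormal: Semiparametric estimation of high dimensional undirected graphs. *J. Mach. Learn. Res.* **10** 2295–2328.

McDiarmid, C. (1989). On the method of bounded differences. In *Surveys in Combinatorics, 1989* 148–188. Cambridge Univ. Press, Cambridge.

Meinshausen, N. and Bühlmann, P. (2006). High-dimensional graphs and variable selection with the lasso. *Ann. Statist.* **34** 1436–1462.

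Moran, P. A. P. (1948). Rank correlation and product-moment correlation. *Biometrika* **35** 203–206.

Ravikumar, P., Wainwright, M. J., Raskutti, G. and Yu, B. (2011). High-dimensional covariance estimation by minimizing $\ell_1$-penalized log-determinant divergence. *Electron. J. Stat.* **5** 935–980.

Singh, S. and Póczos, B. (2017). Nonparanormal information estimation. In *Proceedings of the 34th International Conference on Machine Learning*. arXiv:1702.07803.

Tropp, J. A. (2004). Greed is good: Algorithmic results for sparse approximation. *IEEE Trans. Inform. Theory* **50** 2231–2242.

Xue, L. and Zou, H. (2012). Regularized rank-based estimation of high-dimensional nonparanormal graphical models. *Ann. Statist.* **40** 2541–2571. arXiv:1302.3082.

Yuan, M. (2010). High dimensional inverse covariance matrix estimation via linear programming. *J. Mach. Learn. Res.* **11** 2261–2286.

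Yuan, M. and Lin, Y. (2007). Model selection and estimation in the Gaussian graphical model. *Biometrika* **94** 19–35.

Zou, H. (2006). The adaptive lasso and its oracle properties. *J. Amer. Statist. Assoc.* **101** 1418–1429.
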